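\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\begin{center}
{\large\bf HYBRID POTENTIALS FROM CONFINEMENT AND CAUSALITY}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The gluonic excitations of a static quark and antiquark are studied without a string model. Linear confinement, Lorentz invariance and causality, with two regularity conditions on the lightest states, are shown to imply that every level of the free string occurs among the hybrid potentials at large separation $R$. The quantum numbers and multiplicities are included. At finite $R$, explicit upper and lower limits are obtained for an infinite sequence of $\Pi_u$ and $\Pi_g$ levels. These limits are the best that the underlying sum rules allow. The consequences for spin-exotic heavy hybrid mesons are discussed.
\end{abstract}

\section{Introduction}

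For heavy quarks, predictions for hybrid mesons rest on the excited levels of the gluon field between static sources. Michael's review~\cite{cm} reports lattice evidence~\cite{liv,per} that the first such level lies about $\pi/R$ above the ground state, as a string model would have it. The mesons bound in this potential include the exotics $J^{PC}=1^{-+}$, $0^{+-}$ and $2^{+-}$.

Many more levels have since been measured~\cite{jkm,cap,sw,scb}. Effective string theory~\cite{lsw,ak} gives the spectrum $N\pi/R$, with corrections known through order $R^{-5}$. That theory starts from the hypothesis of a local action for the transverse position of the flux tube, which has not been derived from QCD~\cite{ps}. Its expansion has no error bound at a given $R$. Some measured $\Sigma$ levels do not follow it, and the possibility that their gaps stay finite has been raised~\cite{and}. The classic exact inequalities~\cite{sb} concern only the ground state. Recent work establishes protected displacement modes in anti-de Sitter space~\cite{ads}, and uses causality to constrain an integrable flux tube~\cite{ah}.

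Here we dispense with the string hypothesis. Our main result is that the forces on the two sources must generate the algebra of two free bosons as $R\to\infty$. The whole string spectrum is then present, including multiple excitations such as $\Delta_g$ and $\Sigma_u^-$. We also replace the approximation $\pi/R$ by two-sided inequalities which hold at any $R$ and for every harmonic. The sum rules we need are derived at the usual level of rigour of field theory, and the rest is analysis. We give no new numerical masses, and the glueball and light-quark results of ref~\cite{cm} are not addressed.

\section{Sum Rules}

We work in the continuum pure gauge theory. The static levels are $V_\alpha(R)$, with ground state $V=V_0$. They are labelled by the angular momentum $\Lambda$ about the axis ($\Sigma,\Pi,\Delta,\dots$), by $CP=\eta=\pm1$ ($g,u$) and, for $\Sigma$ states, by a reflection sign. Let $F_1^i$ and $F_2^i$ be the transverse chromoelectric forces on the quark and antiquark. They are local gauge invariant operators. We use the following standard properties.
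\begin{enumerate}
\item[(i)] The Hilbert space is positive and the theory is Poincar\'e invariant, the self-energy being subtracted in proportion to the length of each world line.
\item[(ii)] The theory is causal, so $[F_1^i(t),F_2^j(t')]=0$ for $|t-t'|<R$.
\item[(iii)] The force has dimension two, up to logarithms.
\item[(iv)] The ground state is a single isolated $\Sigma_g^+$ level, and $V'>0$.
\end{enumerate}
Since $CP$ takes $F_1$ to $-F_2$,
\begin{equation}
(F_2^i)_{\beta\alpha}=-\eta_\alpha\eta_\beta\,(F_1^i)_{\beta\alpha}. \label{cp}
\end{equation}
A transverse displacement changes the separation only at second order, so these matrix elements vanish between degenerate states.

We shall need more than the ground state. Take probabilities $p_\alpha$ which are a non-increasing function of $V_\alpha$ and are non-zero on only finitely many isolated levels. Write $\langle\cdot\rangle$ for the average in this state. For one transverse direction define
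\begin{equation}
d\mu_{u,g}(\omega)=\sum_{V_\beta>V_\alpha}(p_\alpha-p_\beta)\,
\frac{2|(F_1)_{\beta\alpha}|^2}{\omega}\,\delta(\omega-V_\beta+V_\alpha)\,d\omega , \label{mu}
\end{equation}
where $\mu_u$ contains the pairs with $\eta_\alpha\eta_\beta=-1$ and $\mu_g$ the others. The sum includes any continuum. Both measures are positive and, at fixed $R$, vanish near $\omega=0$. By (iii) their densities grow like $\omega^2$ up to logarithms, so $\int d\mu/(1+\omega^4)$ is finite.

Give the sources small displacements $y_a(t)$ in this direction, starting at $t=0$. The force needed to do so has Laplace transform $\sum_bD_{ab}(s)y_b(s)$. Symmetry fixes $D_{ab}$ at small $s$. A static displacement gives the energies $V_\alpha(\sqrt{R^2+(y_1-y_2)^2})$. A slow common motion gives the momenta $V_\alpha\dot y$, shared equally by the two sources. Hence
\begin{equation}
D_{12}(0)=-f,\quad f\equiv\frac{\langle V'_\alpha\rangle}{R},\qquad
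D_{11}+D_{12}=\tfrac12\langle V_\alpha\rangle s^2+O(s^4). \label{sym}
\end{equation}
For the ground state, the second relation is a combination of the known Poincar\'e constraints on the velocity dependent potentials~\cite{bbp}.

We first use causality. Put $c(t)=\int\cos\omega t\;d(\mu_u-\mu_g)$, a distribution in $t$. From eq~(\ref{cp}), $\langle[F_1(t),F_2(0)]\rangle=ic'(t)$, so $c$ is constant for $|t|<R$. There is no contact term between the two sources, and linear response gives
\[
D_{12}(s)=\int_0^\infty c'(t)e^{-st}dt=-c(0)+s\int_0^\infty c(t)e^{-st}dt .
\]
The last term vanishes as $s\to0$ because $c$ contains no frequencies near zero. Thus $c(t)=f$ for $|t|<R$. It follows that
\begin{equation}
\int H\,d(\mu_u-\mu_g)=fH(0) \label{caus}
\end{equation}
for every even entire function $H(\omega)$ of exponential type at most $R$ which is $O(\omega^{-4})$ on the real axis. This is immediate if the Fourier transform of $H$ is smooth and supported inside $(-R,R)$. In general, multiply $H(\lambda\omega)$ by $g((1-\lambda)\omega)$, where $g$ is a fixed function of that kind with $g(0)=1$, and let $\lambda\uparrow1$ by dominated convergence.

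We next use the inertia. By (iii), the contact terms in $D_{11}$ are even in $s$ and of degree at most two. They are fixed by eq~(\ref{sym}), so
\begin{equation}
D_{11}+D_{12}=\tfrac12\langle V_\alpha\rangle s^2-2s^4\int\frac{d\mu_u}{\omega^2(\omega^2+s^2)} . \label{disp}
\end{equation}
Move both sources with $y\propto t^5$. Let $m(\tau)$ be the force applied to the quark divided by its acceleration, at a time $\tau<R$. By causality, this apparent mass does not depend on the motion of the antiquark. It is the expectation value of an observable within a distance $\tau$ of the quark. Inverting the Laplace transform of eq~(\ref{disp}) times $s^{-6}$ gives
\begin{equation}
4\int w(\omega\tau)\frac{d\mu_u}{\omega^2}=\langle V_\alpha\rangle-2m(\tau),\qquad
w(u)=\frac{6(u-\sin u)}{u^3}. \label{iner}
\end{equation}
The self-energy cancels on the right. The function $w$ is even and entire of type one, with $w(0)=1$. On the real axis it lies between two positive multiples of $1/(1+u^2)$.

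Now set
\begin{equation}
\ell=R-\tau,\qquad x=\frac{\omega\ell}{\pi},\qquad d\nu_{u,g}=\frac{w\,d\mu_{u,g}}{f},\qquad
\rho=\frac{R\,[\langle V_\alpha\rangle-2m(\tau)]}{\ell^2\langle V'_\alpha\rangle}. \label{rho}
\end{equation}
Taking $H=wh$ in eq~(\ref{caus}), the two sum rules become
\begin{equation}
\int h\,d\nu_u-\int h\,d\nu_g=h(0),\qquad \int\frac{d\nu_u}{x^2}=\frac{\pi^2\rho}{4}, \label{S}
\end{equation}
for any even entire $h(x)$ of type at most $\pi$ which is $O(x^{-2})$. The choice $h=\sin^2(\pi x/2)/x^2$ gives
\begin{equation}
\int\frac{\cos^2(\pi x/2)}{x^2}\,d\nu_u+\int\frac{\sin^2(\pi x/2)}{x^2}\,d\nu_g=\frac{\pi^2}{4}(\rho-1). \label{pos}
\end{equation}
Every contribution on the left is non-negative, so $\rho\ge1$. A contribution vanishes just when $x$ is odd for a $u$ transition, or even and non-zero for a $g$ transition. Thus $\rho-1$ measures the departure from the string frequencies.

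As a check, a free string of tension $\sigma$ has weight $2\sigma/R$ in $\mu$ at each $\omega=n\pi/R$. It satisfies eqs~(\ref{caus}) and (\ref{iner}) with $m=\sigma\tau/4$, so that $\rho=1+O(\tau/R)$.

\section{Single Excitations}

In this section we take the ground state alone, $p_0=1$. Then $\nu_u$ and $\nu_g$ are supported on the $\Pi_u$ and $\Pi_g$ spectra. Let $K$ and $E$ be the complete elliptic integrals of modulus $k$, and put $k'=\sqrt{1-k^2}$. The function
\[
Q(k)=\left(\frac{E}{k'K}\right)^2
\]
rises from 1 to infinity on $0\le k<1$, since
\[
\frac{d}{dk}\ln\sqrt Q=\frac{(K-E)(E-k'^2K)}{k\,k'^2EK}>0 .
\]

\medskip\noindent{\bf Result 1.} {\it Assume (i)--(iv), take any $0<\tau<R$, and fix $k$ by $Q(k)=\rho$. For every $n\ge1$ the static spectrum contains an energy $V_\alpha$, of type $\Pi_u$ for odd $n$ and $\Pi_g$ for even $n$, with}
\begin{equation}
\frac{2nk'K}{R-\tau}\;\le\;V_\alpha-V\;\le\;\frac{2nK}{R-\tau}. \label{win}
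\end{equation}

The method is to insert an extremal entire function in eq~(\ref{S}), as in the classical problems of Akhiezer and Levin~\cite{akh}. We obtain this function from an inhomogeneous string. For any modulus $0<k<1$, consider
\begin{equation}
(Zv')'+x^2Zv=0,\qquad Z(\xi)={\rm dn}^2(b\xi,k),\qquad b=2nK/\pi . \label{str}
\end{equation}
The interval $0\le\xi\le\pi$ contains $n$ periods of $Z$. With $\psi=\sqrt Z\,v$ and $\zeta=b\xi$ this is Lam\'e's equation,
\[
-\psi_{\zeta\zeta}+2k^2{\rm sn}^2\zeta\;\psi=(k^2+x^2/b^2)\,\psi .
\]
Its stability bands are known~\cite{mw} to be $[k^2,1]$ and $[1+k^2,\infty)$. The edges of the single finite gap carry the antiperiodic solutions cn and sn. So half the trace of the transfer matrix over one period is below $-1$ for $k'b<x<b$, and lies in $[-1,1]$ for all other $x\ge0$.

Let $T(x)$ be half the trace over all $n$ periods, which is the $n$th Chebyshev polynomial of that quantity. It is even and entire of type $\pi$. We have $|T|\le1$ outside the gap and $(-1)^nT>1$ inside it. The mean values of ${\rm dn}^2$ and ${\rm dn}^{-2}$ are $E/K$ and $E/(k'^2K)$. Iterating eq~(\ref{str}) in $x^2$ therefore gives
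\[
T=1-\frac{x^2}{2}\int_0^\pi Z\,d\xi\int_0^\pi\frac{d\xi}{Z}+O(x^4)=1-\frac{\pi^2Q}{2}x^2+O(x^4).
\]
Choose $h=(1-T)/(2x^2)$, so that $h(0)=\pi^2Q/4$. Outside the gap, $0\le h\le1/x^2$. Inside it, $h>0$ for odd $n$ and $h<0$ for even $n$.

Suppose that $n$ is odd and $\nu_u$ has no weight in the gap, or that $n$ is even and $\nu_g$ has none. In both cases $h\le1/x^2$ on the support of $\nu_u$, and $h\ge0$ on that of $\nu_g$. Eq~(\ref{S}) then gives $Q\le\rho$. Hence, whenever $Q(k)>\rho$, the gap contains part of the required spectrum. Let $k$ decrease to the solution of $Q=\rho$. Since the spectrum is closed, eq~(\ref{win}) follows. \hfill$\Box$

\medskip
Neither limit can be tightened using only eq~(\ref{S}). The string (\ref{str}), with tension and density both equal to $Z$, is symmetric and carries signals at unit speed. Its stiffness is $(\int d\xi/Z)^{-1}$ and its mass is $\int Z\,d\xi$, so it obeys eq~(\ref{S}) with $\rho=Q$. With fixed ends, its only frequency in $[k'b,b]$ is $b$, with $\psi={\rm sn}\,\zeta$. Shifting $Z$ by half a period moves this frequency to $k'b$.

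In units of $n\pi/\ell$ the limits do not depend on $n$. They are $1\mp\sqrt{(\rho-1)/2}+O(\rho-1)$, and tables of $K$ and $E$ give
\begin{center}
\begin{tabular}{lcccc}
$\rho$ & 1.006 & 1.061 & 1.261 & 1.836\\
lower limit & 0.945 & 0.835 & 0.686 & 0.519\\
upper limit & 1.057 & 1.180 & 1.373 & 1.641
\end{tabular}
\end{center}

The only input besides the ground state potential is the number $m(\tau)$, which resembles the kinetic quark mass~\cite{bsuv}. Any upper limit on $\rho$ may be used, and one is available in Euclidean time. We have $w(u)\le1/(1+u^2/20)$. This follows from $w\le1-u^2/20+u^4/840$ for $u^2\le22$, and from $w\le6(u+1)/u^3$ beyond. With $\kappa^2=20/\tau^2$, eq~(\ref{iner}) gives
\[
V-2m(\tau)\le2\int_0^\infty dt\;G(t)\left[\frac{t^2}{2}-\frac{1-\cos\kappa t}{\kappa^2}\right],
\]
where $G(t)=2\int\omega e^{-\omega t}d\mu_u$ is the correlator of $F_1+F_2$ on a long Wilson loop. The integral is ultraviolet finite. This one measurement would limit all the harmonics, in both channels.

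\section{Multiple Excitations}

Most string levels cannot be reached from the ground state by one action of the force, and no ground state two-point sum rule can see them. To find them we apply eq~(\ref{pos}) to excited states, and then use causality as an operator statement.

Write $x_\alpha=\ell(V_\alpha-V)/\pi$ and keep $\tau$ fixed. We assume the following as $R\to\infty$.
\begin{enumerate}
\item[(a)] The theory confines: $V'\to\sigma>0$.
\item[(b)] For each $X$, the spectrum with $x_\alpha\le X$ consists of a bounded number of states.
\item[(c)] For these states, $V'_\alpha\to\sigma$ and $m_\alpha(\tau)/R\to0$.
\end{enumerate}
None of these asserts that any excited level exists. Condition (b) excludes an unlimited number of light hybrids. Condition (c) concerns only observables near the quark, and its first part already holds on average over $R$ because $V_\alpha-V=O(1/R)$.

Let $\rho_\alpha$ be the ratio (\ref{rho}) for a single level, and let $\delta_X$ be the largest $|\rho_\alpha-1|$ with $x_\alpha\le X$. Then $\delta_X\to0$. For any state supported on these levels, $\rho$ is a weighted mean of the $\rho_\alpha$, so $\rho-1\le\delta_X$.

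By string level $N$ we mean the states of total mode number $N$ made from oscillators $n=1,2,\dots$, each a transverse vector with $CP=(-1)^n$. The first few are
\begin{center}
\begin{tabular}{ll}
$N=1$ & $\Pi_u$\\
$N=2$ & $\Sigma_g^+,\ \Pi_g,\ \Delta_g$\\
$N=3$ & $\Sigma_u^+,\ \Sigma_u^-,\ 2\Pi_u,\ \Delta_u,\ \Phi_u$\\
$N=4$ & $3\Sigma_g^+,\ \Sigma_g^-,\ 3\Pi_g,\ 3\Delta_g,\ \Phi_g,\ \Gamma_g$.
\end{tabular}
\end{center}

\medskip\noindent{\bf Result 2.} {\it Assume (i)--(iv) and (a)--(c). For each $N$ there is a constant $C_N$ such that, for all large $R$, the static levels with
\[
|x_\alpha-N|\le C_N\sqrt{\delta_{N+2}}
\]
contain every symmetry type at least as often as string level $N$ does. In particular, these levels have $R(V_\alpha-V)\to N\pi$. If $V_\alpha-RV'_\alpha$ and $m_\alpha$ stay bounded for the states in (b), then $V_\alpha-V=N\pi/R+O(R^{-3/2})$.}

\medskip
It is enough to show that every sequence $R\to\infty$ has a subsequence on which this holds with some constant. Below, $c$ and $C$ denote positive constants independent of $R$.

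\medskip\noindent{\it Estimates.} Put $\Phi^i=\ell F_1^i/\sqrt{\pi\sigma}$. A pair of states at distance $x=x_\beta-x_\alpha>0$ contributes to $\nu$ the weight
\begin{equation}
\frac{2\sigma}{f\ell}\,w\,(p_\alpha-p_\beta)\frac{|\Phi_{\beta\alpha}|^2}{x}, \label{wt}
\end{equation}
and $\sigma/(f\ell)\to1$. The function $h=(1-\sin\pi x/\pi x)/x^2$ lies between two positive multiples of $1/(1+x^2)$. With this $h$, eq~(\ref{S}) gives
\begin{equation}
\int\frac{d(\nu_u+\nu_g)}{1+x^2}\le C. \label{tight}
\end{equation}

Choose $p_\alpha\propto\max(X-x_\alpha,0)$. By (b) the normalising factor is bounded below. So $(p_\alpha-p_\beta)/x\ge c/(1+x)$ whenever the lower state of the pair has $x_\alpha\le X-1$. For any state $\alpha$ with $x_\alpha\le X-1$, and any fixed $Y$, eqs~(\ref{tight}) and (\ref{pos}) now give
\begin{align}
\sum_\beta\frac{w\,|\Phi^i_{\beta\alpha}|^2}{(1+|x_\beta-x_\alpha|)^3}&\le C, \label{A}\\
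\sum_{|x_\beta-x_\alpha|\le Y}d_{\beta\alpha}^2\,|\Phi^i_{\beta\alpha}|^2&\le C\delta_X. \label{B}
\end{align}
Here $d_{\beta\alpha}$ is the distance of $x_\beta-x_\alpha$ from the odd integers if $\eta_\alpha\ne\eta_\beta$, and from the non-zero even integers otherwise. The sums cover both upward and downward transitions. Note that $w\to1$ at bounded $x$, and that $w\ge c/(1+x^2)$ everywhere. So eq~(\ref{A}) also holds without $w$ if the power 3 is replaced by 5.

\medskip\noindent{\it The limit.} Order the multiplets by energy. Pass to a diagonal subsequence on which each $x_\alpha$ has a limit, possibly infinite, and each multiplet either has fixed quantum numbers or has $\Lambda\to\infty$. The force changes $\Lambda$ by one unit, so the two classes eventually decouple. Let ${\cal H}$ be the span of the multiplets with fixed quantum numbers and a finite limit, which we again call $x_\alpha$. By (b), finitely many lie below any given energy.

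By eq~(\ref{A}) we may also suppose that every $\Phi^i_{\beta\alpha}$ converges. By eq~(\ref{B}) the limit vanishes unless $p=x_\alpha-x_\beta$ is a non-zero integer and $\eta_\alpha\eta_\beta=(-1)^p$. Let $J_p^i$ be the part of the limit which lowers $x$ by $p$. Then
\begin{equation}
J_0^i=0,\qquad J_{-p}^i=(J_p^i)^\dagger,\qquad
\sum_p\frac{\|J_p^i|\alpha\rangle\|^2}{(1+|p|)^3}<\infty , \label{J}
\end{equation}
the last by Fatou's lemma. By eq~(\ref{cp}), the corresponding part of the force on the antiquark is $(-1)^{p+1}J_p^i$.

\medskip\noindent{\it The algebra.} The next step follows the L\"uscher--Mack argument for chiral fields~\cite{lm}. There locality on a circle is an axiom, whereas here the circle has come from eq~(\ref{pos}).

Put $\theta=\pi t/\ell$. By (ii), $\langle\beta|[F_1^i(t),F_2^j(0)]|\alpha\rangle$ vanishes for $|\theta|<\pi$. Smear it with a smooth function supported in this interval and insert intermediate states. The Fourier transform of the smearing function falls faster than any power. So eq~(\ref{A}) and the Schwarz inequality make the tail of the sum uniformly small, and we can take the limit. Only integer values of $r=x_\alpha-x_\beta$ contribute, and we find
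\[
\sum_p(-1)^pc_p\,e^{-ip\theta}=0\quad\mbox{for }|\theta|<\pi,\qquad
c_p=\langle\beta|[J_p^i,J_{r-p}^j]|\alpha\rangle .
\]
The periodic distribution $\sum c_pe^{-ip\theta}$ is therefore supported at multiples of $2\pi$, which means that $c_p$ is a polynomial in $p$. By eq~(\ref{J}) and the Schwarz inequality, $\sum|c_p|/(1+|p|)^3$ converges, so the degree is at most one.

Since $J_0=0$, we also have $c_0=c_r=0$. Thus $c_p$ vanishes identically if $r\ne0$, and $c_p=pc_1$ if $r=0$. On ${\cal H}$ this says
\begin{equation}
[J_p^i,J_q^j]=p\,\delta_{p+q,0}\,A^{ij},\qquad A^{ij}=[J_1^i,J_{-1}^j]. \label{alg}
\end{equation}

\medskip\noindent{\it The central term.} Comparing $p=1$ with $p=-1$ shows that $A^{ij}=A^{ji}$, and each entry is Hermitian. Write $pA^{ij}=[J_p^i,J_{-p}^j]$ with $p\ne0,\pm q$. The Jacobi identity then shows that $A^{ij}$ commutes with every $J_q$, and hence with the other entries of $A$.

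These entries act on the finite-dimensional space ${\cal H}_0$ of states with $x_\alpha=0$, which contains the ground state $|0\rangle$. Their joint eigenvalues form a finite set of real symmetric $2\times2$ matrices. Rotations about the axis permute this set continuously, so they fix each member. Hence $A^{ij}=a\,\delta^{ij}$ on ${\cal H}_0$. The operator $a$ is non-negative because $J_1$ annihilates ${\cal H}_0$.

To normalise it, take $p_0=1$ in eq~(\ref{S}) and use
\[
h(x)=\frac{\sin\pi x}{\pi x(1-x^2)} .
\]
This has $h(0)=1$ and $h(1)=\frac12$, and vanishes at the other positive integers. It is $O(x^{-3})$, so eq~(\ref{tight}) controls the tail. By eq~(\ref{pos}), only the weight of $\nu_u$ near $x=1$ contributes in the limit. By eq~(\ref{wt}) that weight is $2\|J_{-1}^i|0\rangle\|^2$. Therefore $\langle0|a|0\rangle=1$.

It follows from eq~(\ref{alg}) that the states $\prod_{p>0,\,i}(J_{-p}^i)^{n_{pi}}|0\rangle$ are mutually orthogonal. With $M=\sum n_{pi}$, their squared norms are
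\begin{equation}
\langle0|a^M|0\rangle\prod_{p,i}p^{n_{pi}}\,n_{pi}!\;\ge\;\prod_{p,i}p^{n_{pi}}\,n_{pi}!\;>0, \label{norm}
\end{equation}
by Jensen's inequality. So ${\cal H}$ contains the complete string spectrum.

\medskip\noindent{\it Return to finite $R$.} Group the states kept in ${\cal H}$ into clusters according to their limiting energy. Let ${\cal J}_{-p}^i$ be the part of $\Phi^i$, at finite $R$, which takes cluster $n$ to cluster $n+p$ and multiplies $\eta$ by $(-1)^p$, for integers $0\le n<n+p\le N$. These matrices are bounded, have the exact symmetry of the string oscillators, and tend to $J_{-p}^i$. Let $\hat x$ be the operator with eigenvalues $x_\alpha(R)$. Eq~(\ref{B}) with $X=N+2$ gives
\[
\|[\hat x,{\cal J}_{-p}^i]-p{\cal J}_{-p}^i\|\le C\sqrt{\delta_{N+2}} .
\]
Acting on $|0\rangle$ with symmetrised products of the ${\cal J}$'s defines a linear map from string level $N$ to the static states, and this map respects the symmetries. By eq~(\ref{norm}) it is bounded below for large $R$. Every vector $\psi$ in its image thus obeys
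\[
\|(\hat x-N)\psi\|\le C'\sqrt{\delta_{N+2}}\,\|\psi\| .
\]
The projector on the levels with $|x_\alpha-N|\le2C'\sqrt{\delta_{N+2}}$ cannot annihilate a non-zero vector of this kind. It also commutes with the symmetries, so those levels contain a copy of string level $N$.

Finally, if $V_\alpha-RV'_\alpha$ and $m_\alpha$ are bounded then $\delta_X=O(1/R)$, which gives the stated error. \hfill$\Box$

\medskip
The couplings are determined as well. Eq~(\ref{alg}) gives $\|J_{-n}^i|0\rangle\|^2=n$. So the sum of $|\langle\alpha|F_1^i|0\rangle|^2$ over the levels near $n\pi/R$ is asymptotic to $n\pi\sigma/R^2$. This agrees with the identification of the chromoelectric field with the slope of the string, proposed in ref~\cite{ps}.

\section{Hybrid Mesons}

In the adiabatic approximation each static level supports its own family of mesons. The lowest rotational states of the $n=1$ and $n=2$ potentials of Result 1 are
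\begin{center}
\begin{tabular}{lll}
$\Pi_u$ & $L^{PC}=1^{+-}$ & $J^{PC}=1^{--},\,0^{-+},\,1^{-+},\,2^{-+}$\\
 & $L^{PC}=1^{-+}$ & $J^{PC}=1^{++},\,0^{+-},\,1^{+-},\,2^{+-}$\\
$\Pi_g$ & $L^{PC}=1^{++}$ & $J^{PC}=1^{-+},\,0^{--},\,1^{--},\,2^{--}$\\
 & $L^{PC}=1^{--}$ & $J^{PC}=1^{+-},\,0^{++},\,1^{++},\,2^{++}$.
\end{tabular}
\end{center}
The first two rows are the multiplet of ref~\cite{cm}. The third contains the remaining low-spin exotic, $0^{--}$. Eq~(\ref{win}) gives an upper limit on both potentials at every $R$. Using that limit in the Schr\"odinger equation can only raise the eigenvalues, so it bounds the adiabatic masses of all four exotics. We do not expect these mass bounds to compete numerically with lattice results, since $\rho$ approaches 1 only at large $R$.

Result 2 bears on the anomalous $\Sigma$ potentials~\cite{jkm,scb,and}. Under its assumptions, a $\Sigma_u^-$ level must descend to $3\pi/R$ and a $\Sigma_g^-$ level to $4\pi/R$. The lowest level in these channels therefore cannot keep a finite gap. A state with a finite gap may exist, but only in addition to the string levels.

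Our results do not exclude extra levels, light or heavy, and they do not order the states within a multiplet. Result 2 is a statement about the quenched theory, because string breaking by sea quarks invalidates (a).

\section{Conclusions}

The agreement of the first hybrid potential with $\pi/R$ was a lattice observation, explained by a model. We have shown that this level, and every other level of the free string, follows from linear confinement, Lorentz invariance and causality, given conditions (b) and (c). For single excitations, eq~(\ref{win}) holds at finite separation without those conditions, and is optimal for the sum rules used.

Effective string theory, once adopted, predicts smaller corrections than our $O(R^{-3/2})$. What is gained here is that its leading spectrum is derived, and that the single excitations have error bounds at finite $R$. A lattice determination of $m(\tau)$ would turn those bounds into numbers.

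\end{document}
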